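\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corl}[theo]{Corollary}
\newtheorem{claim}[theo]{Claim}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\sh}{\operatorname{sh}}

\title{The sparsity threshold for Molloy's bound in clique-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Molloy proved that triangle-free graphs of maximum degree $\Delta$ can be colored with $(1+o(1))\Delta/\log\Delta$ colors. We show that, for every fixed graph $F$, the same bound holds for $F$-free graphs whose neighborhoods span at most $\Delta^2/(\log\Delta)^{\gamma}$ edges, for any $\gamma>1$. The exponent is optimal: when $\gamma=1$, no leading constant independent of $F$ is possible. More precisely, we locate the threshold up to a power of $\log\log\Delta$. This determines, up to that factor, how much sparsity is needed for the universal-constant conjectures of Anderson, Bernshteyn, and Dhawan and of Anderson, Dhawan, and Kuchukova. The upper bound holds for correspondence coloring in the color-degree setting, where its triangle-free case is a conjecture of Cambie and Kang.
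\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite and simple, and logarithms are natural. A graph is \emph{$F$-free} if it has no subgraph isomorphic to $F$.

\subsection{Preliminaries}

Following \cite{ADK}, call a graph \emph{$k$-locally-sparse} if every neighborhood spans at most $k$ edges, and \emph{$(k,F)$-locally-sparse} if every neighborhood contains at most $k$ copies of $F$.

Johansson \cite{Joh1} proved that triangle-free graphs of maximum degree $\Delta$ have chromatic number $O(\Delta/\log\Delta)$. The best known constant is due to Molloy.

\begin{theo}[\cite{Mol}]\label{theo:molloy}
If $G$ is triangle-free with maximum degree $\Delta$, then $\chi(G)\le(1+o(1))\Delta/\log\Delta$.
\end{theo}

This is within a factor of $2$ of optimal, even for graphs of large girth \cite{Bol}. The hypothesis can be weakened in two directions. Alon, Krivelevich, and Sudakov \cite{AKS} showed that $\Delta^2/f$-locally-sparse graphs have chromatic number $O(\Delta/\log f)$, and that this is tight. Sparsity alone therefore gives the order $\Delta/\log\Delta$ only when $f$ is a power of $\Delta$. They also conjectured that $F$-free graphs satisfy
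\begin{equation}\label{eq:cF}
\chi(G)\le (c_F+o(1))\frac{\Delta}{\log\Delta}
\end{equation}
for a constant $c_F$. This was recently proved by OpenAI \cite{OAI2}.

It remains to understand when the constant of Theorem~\ref{theo:molloy} survives. Anderson, Bernshteyn, and Dhawan \cite[Conjecture 1.7]{ABD2} conjectured that $c_F$ can be taken independent of $F$. Anderson, Dhawan, and Kuchukova \cite[Conjecture 6.2]{ADK} went further. They conjectured that, with a universal constant $c$, all $(k,F)$-locally-sparse graphs of large maximum degree have correspondence chromatic number at most $c\,\Delta/\log(\Delta k^{-1/|V(F)|})$.

We show that the answer changes when the neighborhoods have density about $1/\log\Delta$.

\begin{theo}\label{theo:graphs}
For every graph $F$ and $\eps>0$ there is $C$ such that the following holds for large $\Delta$. If $G$ is $F$-free, has maximum degree $\Delta$, and every neighborhood in $G$ spans at most
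\[\frac{\Delta^2}{\log\Delta\,(\log\log\Delta)^C}\]
edges, then $\chi(G)\le(1+\eps)\Delta/\log\Delta$.
\end{theo}

\begin{theo}\label{theo:lower}
For all $c,\delta>0$ there is $r$ such that, for all large $\Delta$, some $K_r$-free $(\delta\Delta^2/\log\Delta)$-locally-sparse graph $G$ of maximum degree $\Delta$ has $\chi(G)\ge c\,\Delta/\log\Delta$.
\end{theo}

Thus, among $\Delta^2/(\log\Delta)^\gamma$-locally-sparse graphs, \eqref{eq:cF} holds with $c_F=1$ for every $F$ if $\gamma>1$, while $c_F$ is unbounded if $\gamma\le1$. In particular, both universal-constant conjectures fail without a sparsity assumption.

\subsection{Correspondence coloring and the color-degree setting}

A \emph{correspondence cover} \cite{DP} of $G$ is a pair $\cH=(L,H)$, where $H$ is a graph whose vertices, called \emph{colors}, are partitioned into independent \emph{lists} $L(v)$, $v\in V(G)$. The edges between $L(u)$ and $L(v)$ must form a matching, which is empty unless $uv\in E(G)$. We write $v_x$ for the vertex whose list contains the color $x$.

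A \emph{proper $\cH$-coloring} chooses pairwise nonadjacent colors, one from each list. The \emph{correspondence chromatic number} $\chi_c(G)$ is the least $q$ such that every cover with lists of size $q$ has a proper coloring. It is at least the list chromatic number, and hence at least $\chi(G)$.

In the \emph{color-degree setting} the hypotheses concern $H$ rather than $G$. This is more general, because $x\mapsto v_x$ embeds each closed neighborhood of $H$ into a closed neighborhood of $G$. So $H$ inherits from $G$ any bound on the maximum degree, clique number, or local sparsity.

\subsection{Main results}

Theorem~\ref{theo:graphs}, with $\chi_c$ in place of $\chi$, follows from our main theorem by taking $r=\max\{3,|V(F)|\}$.

\begin{theo}\label{theo:main}
For all $r\ge3$ and $\eps>0$ there is $C$ such that the following holds for large $d$. Let $\cH=(L,H)$ be a correspondence cover of a graph $G$ such that
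\begin{enumerate}[label=\textup{(\roman*)}]
\item $H$ is $K_r$-free and $\Delta(H)\le d$,
\item every neighborhood in $H$ spans at most $d^2/\big(\log d\,(\log\log d)^C\big)$ edges, and
\item $|L(v)|\ge(1+\eps)d/\log d$ for all $v\in V(G)$.
\end{enumerate}
Then $G$ has a proper $\cH$-coloring.
\end{theo}

For $r=3$ condition (ii) is automatic, so the theorem proves the conjecture of Cambie and Kang \cite[Conjecture 1.4]{CK}. It also applies to the notion of sparsity introduced in \cite{ADK}.

\begin{corl}\label{corl:kF}
For every graph $F$ with at least one edge and every $\eps>0$ there is $C$ such that the following holds for large $d$. Let $k\ge1$ and suppose that $\hat d:=d\,k^{-1/|V(F)|}\ge\log^3d$. Let $\cH=(L,H)$ be a cover of $G$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $H$ is $(k,F)$-locally-sparse and $\Delta(H)\le d$,
\item every neighborhood in $H$ spans at most $d^2/\big(\log \hat d\,(\log\log \hat d)^C\big)$ edges, and
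\item $|L(v)|\ge(1+\eps)d/\log\hat d$ for all $v\in V(G)$.
\end{enumerate}
Then $G$ has a proper $\cH$-coloring. If $F$ is bipartite, then \textup{(ii)} follows from \textup{(i)}.
\end{corl}

For bipartite $F$, this was proved in \cite{ADK} for $k\le d^{|V(F)|/10}$, with $4+\eps$ or $8$ in place of $1+\eps$.

\subsubsection*{Structure of the paper}
We review earlier work in \S\ref{sec:prior} and outline the proof in \S\ref{sec:overview}. In \S\ref{sec:proc} we analyze one round of the coloring procedure, and in \S\ref{sec:main} we iterate it. Open problems appear in \S\ref{sec:end}. The appendices prove Theorem~\ref{theo:lower} and Corollary~\ref{corl:kF}.

\section{Discussion of previous work}\label{sec:prior}

\subsection{The leading constant}

Table~\ref{table} lists hypotheses known to give $\chi(G)\le(c+o(1))\Delta/\log\Delta$.

\begin{table}[ht]
\begin{tabular}{|l|l|l|}\hline
Hypothesis & $c$ & References\\\hline\hline
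triangle-free & $1$ & \cite{Mol,Ber}\\\hline
$F$-free, $F$ a cycle or a fan & $1$ & \cite{DKPS}\\\hline
$F$-free, $F$ bipartite & $1$ & \cite{ABD1}\\\hline
$K_{1,t,t}$-free & $4$ & \cite{ABD2}\\\hline
$F$-free, $\chi(F)\le3$ & depends on $F$; later $1$ & \cite{DJM}; \cite{Three}\\\hline
$F$-free, $F$ arbitrary & depends on $F$ & \cite{OAI2}\\\hline
all codegrees at most $\Delta/\log^{32}\Delta$ & $1$ & \cite{BDMW}\\\hline
$F$-free and $\Delta^2/\log^{\gamma}\Delta$-locally-sparse, $\gamma>1$ & $1$ & Theorem~\ref{theo:graphs}\\\hline
\end{tabular}
\smallskip
\caption{Upper bounds on the leading constant.}\label{table}
\end{table}

Polylogarithmic hypotheses appear in the work of Campos, Jenssen, Michelen, and Sahasrabudhe \cite{CJMS} on independent sets, and of Bradshaw, Dhawan, Methuku, and Wigal \cite{BDMW} on list coloring; see also \cite{BBDX}. These results forbid no subgraph, but they restrict the common neighborhoods of nonadjacent vertices. Theorem~\ref{theo:graphs} has no such restriction, which is why it contains Theorem~\ref{theo:molloy}. It does not contain the result of \cite{Three}, since a $K_{t,t,t}$-free graph can have some dense neighborhoods.

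\subsection{The color-degree setting}

Cambie and Kang \cite{CK} obtained the constant $1$ for covers of bipartite graphs. For triangle-free covers, the best previous constant we are aware of is $4$ \cite{ABD2}. The arguments of \cite{ABD2,ADK} control only the average degree of the colors in a list, and they lose a constant factor when discarding colors of high degree. We show instead that almost no weight ever sits on colors of high degree.

\subsection{Comparison of proof techniques with prior work}

The weighted nibble goes back to Johansson \cite{Joh1}. So does the idea of concentrating the weight of a neighborhood on a random independent subset \cite{Joh2}. Finding sparse subsets of $K_r$-free graphs by descending into neighborhoods is an idea of Ajtai, Erd\H os, Koml\'os, and Szemer\'edi \cite{AEKS}.

The closest method is that of OpenAI \cite{OAI1}, developed further by Kang and in \cite{DDMNS}. There an excess of weighted triangles is removed by changing the weights. Our basic move, which raises the weight of a sparse set at the expense of its neighbors and so bounds the weighted degrees between small sets, follows that idea. Those arguments give constants that depend on $r$. To keep the constant $1$ we use three further devices: a random choice among nested scales, different update rules for clean and dirty colors, and a second family of much cheaper moves. No result of these papers is used in our proof.

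\section{Proof overview}\label{sec:overview}

Each color $z$ has a weight $w(z)$, and each list has weight about $1$. Colors are activated at rates given by their weights, and an activated color kills its neighbors. To compensate, $\log w(z)$ grows at rate $D(z)$, the total weight of the neighbors of $z$. If $D(z)$ decayed like $e^{-t}$, then $\log w(z)$ would gain about $\log d/(1+\eps)$ in total. All weights would then stay small, and the procedure would finish.

There are two obstacles. Triangles make $D(z)$ drift upward when we condition on the survival of $z$. Also, pairs with a heavy common neighborhood tend to survive together, so degrees fluctuate and triangles multiply.

Both problems come from small sets that send many edges into another small set. We call the colors of such sets \emph{dirty}. A \emph{large move} multiplies the weights of a sparse subset of a dirty set by a large factor and kills its main neighbors. The boosted colors lose more in degree than they gain in $\log w$, so the move is free. Among the remaining \emph{clean} colors, almost all weighted codegrees are $O(\log\log d)$.

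A large move can also raise the degree of a color that it does not kill. We choose the scale of the move at random, so that this harm is small compared with the benefit that the same color receives from the next scale.

Codegrees of order $\log\log d$ could still multiply the triangles by a power of $\log d$. \emph{Small moves} prevent this. They act inside sets of weight $(\log\log d)^{O(1)}$ and quickly destroy triangles having an edge of codegree more than a constant times $\log\log\log d$. The triangles then grow by only a power of $\log\log d$.

We use three standard tools.

\begin{theo}[Local Lemma; {\cite[Chapter 19]{MR}}]\label{theo:LLL}
Consider finitely many events, each of probability at most $1/8$. Suppose that each is mutually independent of all the others except for a family whose probabilities sum to at most $1/4$. Then with positive probability none occurs.
\end{theo}

\begin{theo}[see {\cite[Corollary 1.4]{War}}]\label{theo:conc}
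Let $\Phi$ be a function of independent Bernoulli variables with means $q_m$. If changing the $m$th variable changes $\Phi$ by at most $c_m\le c$, then
\[\P[|\Phi-\E\Phi|\ge s]\le2\exp\Big(-\frac{s^2}{2\sum_m q_mc_m^2+2cs/3}\Big).\]
\end{theo}

\begin{theo}[Kim--Vu \cite{KV}]\label{theo:KV}
Let $Z$ be a multilinear quadratic polynomial with nonnegative coefficients in $n$ independent Bernoulli variables. Let $E'$ be the largest expectation of a first or second partial derivative of $Z$, and let $E=\max\{\E Z,E'\}$. For $\mu>1$,
\[\P\big[|Z-\E Z|>100\mu^2\sqrt{EE'}\,\big]=O(ne^{-\mu}).\]
\end{theo}

\section{The coloring procedure}\label{sec:proc}

\subsection{Algorithm overview}

Fix $r\ge3$ and $0<\eps\le1/100$. Throughout, $d$ is large, and implicit constants depend only on $r$ and $\eps$. Put
\begin{gather*}
\Lambda=\log d,\qquad \theta=\log\Lambda,\qquad \zeta=\Lambda^{-10},\qquad \tau=d^{-\eps/10},\qquad q=\lceil(1+10\eps)d/\Lambda\rceil,\\
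\kappa=7r,\qquad K=200\kappa,\qquad C=1+10\exp(48K/\sqrt\eps).
\end{gather*}
Let $(L,H)$ be a cover of $G$ with lists of size $q$, where $H$ is $K_r$-free and $\Delta(H)\le d$. The following parameters depend on a time $t\ge0$:
\begin{gather*}
a=1+2\eps+\eps e^{t/2},\qquad
\log\lambda=(C-1)(\log\theta)\exp\Big(-12K\int_0^t a(s)^{-1/2}\,ds\Big),\\
\ell=K\theta/a,\qquad \ell'=K(\log\lambda)/a.
\end{gather*}
We only consider times with $a\le20\Lambda$, so $t=O(\theta)$. The integral is at most $4/\sqrt\eps$. With a dot denoting the time derivative, we have
\begin{equation}\label{eq:params}
\theta^{10}\le\lambda\le\theta^C,\qquad \frac1\Lambda\le\ell\le\frac\lambda{24},\qquad
(1-\eps)a-\dot a\ge1+\frac\eps2,\qquad \dot a\le\frac a2,\qquad
\frac{\dot\lambda}{\lambda}=-\frac{12K\log\lambda}{\sqrt a}.
\end{equation}

A \emph{state} consists of a time $t$, a set $W\subseteq V(G)$ of uncolored vertices, and a weight $w(z)\ge0$ and height $h(z)\ge0$ for each color $z$, with $w(z)=0$ if $v_z\notin W$. A color is \emph{live} if its weight is positive. From now on all sets of colors, including the neighborhoods $N(z)$ in $H$, consist of live colors. Write $w(S)=\sum_{x\in S}w(x)$ and
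\[D(z)=w(N(z)),\qquad c(x,y)=w(N(x)\cap N(y)),\qquad T(z)=\sum_{xx'\in E(H[N(z)])}w(x)w(x').\]
Fix a smooth nondecreasing $g_0\colon\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,1-5\eps]$ and to $1$ on $[1-\eps,\infty)$. Let $g(x)=g_0(x/\Lambda)$, and define
\[R(z)=h(z)+aD(z),\qquad \psi(z)=g(R(z))+\frac{\eps aD(z)}{4\Lambda}+\frac{a\lambda T(z)}{\Lambda},\qquad
P(v)=\sum_{z\in L(v)}w(z)(1-\psi(z)).\]
A state is \emph{good} if
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} every live $z$ has $w(z)\le e^{h(z)}/q$ and $\psi(z)<1$, and
\item\label{G2} every $v\in W$ has $P(v)\ge1-2\eps/3$ and $w(L(v))\le2$.
\end{enumerate}
In a good state every live $z$ has $R(z)<(1-\eps)\Lambda$, and hence
\begin{equation}\label{eq:good}
w(z)\le\Lambda d^{-\eps},\qquad aD(z)\le\Lambda,\qquad a\lambda T(z)\le\Lambda,\qquad w(L(v_z))-w(z)\ge1-\eps.
\end{equation}

The following lemma describes one round.

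\begin{lemma}\label{lemma:iteration}
Given a good state at a time $t$ with $a(t)<10\Lambda$, there are a state $(t+\tau,W',w',h')$ satisfying \ref{G1}, with $W'\subseteq W$, and a proper coloring of $W\setminus W'$ by live colors of the old state, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item every live color of the new state was live before and is adjacent to no color just used;
\item every $v\in W'$ has $P'(v)\ge P(v)-7\tau\theta^{-10}$ and $w'(L(v))\le w(L(v))+2\tau^{3/2}$.
\end{enumerate}
\end{lemma}

Fix such a state for the rest of this section. The next lemma is the only place where we use that $H$ is $K_r$-free.

\begin{lemma}\label{lemma:partition}
If $Y\ge2$ and $w(A)\le Y$, then $A$ has a partition into classes $S$, with numbers $b(S)\in[Y^3,Y^{\kappa-3}]$, such that
\[\sum_S\frac1{b(S)}\le2Y^{-3},\qquad\text{and}\qquad b(S)\,w(N(x)\cap S)\le Y^{-3}\quad\text{for all }x\in S.\]
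\end{lemma}

\begin{proof}
Let $\delta=Y^{-7}$. Every nonempty set $X$ has a subset $S$ with $w(S)\ge\delta^{r-2}w(X)$ and $w(N(x)\cap S)\le\delta w(S)$ for all $x\in S$. Indeed, start with $S=X$, and replace $S$ by $N(x)\cap S$ whenever $x$ violates the condition. After $r-2$ replacements $S$ is independent.

Remove such subsets from $A$ while the remainder has weight more than $\delta$, and set $b(S)=Y^4/w(S)$. Each has $\delta^{r-1}\le w(S)\le Y$. The final remainder, if nonempty, is one more class, with $b(S)=Y^4$.
\end{proof}

\subsubsection*{Clean and dirty colors}
Let $I$ be the least integer with $\kappa^{I-1}\ge\sqrt\Lambda$. Put
\[Y_i=\Lambda^{30\kappa^i},\qquad p_i=\kappa^{-10(i-1)},\qquad \sh_i(S)=\{y: w(N(y)\cap S)\ge1/Y_i\}.\]
Then $Y_I=d^{o(1)}$, $p_I\le\Lambda^{-5}$, and $w(\sh_i(S))\le\Lambda Y_iw(S)$.

Call a nonempty set $A$ \emph{tight} if $|A|\le d^3$, $w(A)\le1$, and $w(N(x)\cap\sh_0(A))\ge\ell$ for all $x\in A$. Fix a maximal family of disjoint tight sets. The colors in these sets are \emph{dirty}, and the other live colors are \emph{clean}. Let $\sigma(v)$ be the weight of the dirty colors in $L(v)$. For live $z$ let
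\[B(z)=N(z)\cup\{y:c(z,y)\ge\zeta\}.\]
The relation $y\in B(z)$ is symmetric. Since $\sum_yw(y)c(z,y)\le\Lambda^2$, we have
\begin{equation}\label{eq:B}
w(B(z))\le\Lambda^{13},\qquad \sum_{y\notin B(z)}w(y)c(z,y)^2\le\zeta\Lambda^2.
\end{equation}
A clean color $x$ is \emph{$z$-typical} if $w(N(x)\cap B(z))<2\ell$, and \emph{$z$-atypical} otherwise. A $z$-typical $x$ has $c(z,x)<2\ell$.

\begin{lemma}\label{lemma:typical}
For every live $z$, the $z$-atypical colors within distance $2$ of $z$ have total weight at most $\zeta$.
\end{lemma}

\begin{proof}
Otherwise choose a set $A$ of them with $\zeta<w(A)\le1$, and let $B=B(z)$. Repeatedly remove from $B$ a color $y$ with $w(N(y)\cap A)<1/Y_0$, or remove from $A$ a color $x$ with $w(N(x)\cap B)<\ell$. A color leaves $A$ only after its neighbors in $B$ have lost weight at least $\ell$. So if $A$ became empty, we would have $\ell\zeta\le w(B(z))/Y_0\le\Lambda^{-17}$, which is false. The final $A$ is therefore a tight set of clean colors, contradicting maximality.
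\end{proof}

\subsubsection*{Events}
The chosen tight sets are the \emph{classes of level $0$}. For $1\le i\le I$, obtain the classes of level $i$ by applying Lemma~\ref{lemma:partition}, with $Y=Y_{i-1}$, to each class of level $i-1$.

An \emph{event} $m$ has a rate $\rho_m$, a set $S_m$ that it \emph{boosts}, a factor $\beta_m$, and a set $X_m$ that it \emph{kills}. There are three kinds.
\begin{enumerate}[label=(E\arabic*)]
\item The \emph{activation} of a clean color $y$ has $\rho_m=w(y)$, $S_m=\emptyset$, $\beta_m=0$, and $X_m=N(y)$.
\item Let $S$ be a class of level $i\ge1$, contained in the class $S^-$ of level $i-1$. For each integer $1\le j\le\lfloor\theta\rfloor$ there is a \emph{large move of level $i$} with
\[S_m=S,\qquad \beta_m=2^jb(S),\qquad \rho_m=\frac{\Lambda^3p_i}{\lfloor\theta\rfloor\beta_m},\qquad X_m=\sh_{i-1}(S^-)\setminus S.\]
\item Suppose $a\le\theta^2$. Let $y$ be clean, let $u\in N(y)$, and suppose that $Q=N(y)\cap B(u)$ has $w(Q)\le\lambda$. Apply Lemma~\ref{lemma:partition}, with $Y=\lambda^{10}$, to the set of clean $x\in Q$ with $w(N(x)\cap Q)\ge\ell'$. Each resulting class $S$ gives a \emph{small move with center $y$}, where
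\[S_m=S,\qquad \beta_m=b(S),\qquad \rho_m=\frac{\lambda^5w(y)w(u)}{\beta_m},\qquad X_m=Q\setminus S.\]
There are no small moves when $a>\theta^2$.
\end{enumerate}
Large moves boost only dirty colors, and small moves boost only clean colors.

\begin{lemma}\label{lemma:rates}
The events have the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{Fa} A large move of level $i$ has $\Lambda^{90}\le\beta_m\le\Lambda^{-60}Y_i$, and $\beta_mw(N(x)\cap S_m)\le\Lambda^{-60}$ for $x\in S_m$. A small move has $\lambda^{30}\le\beta_m\le\lambda^{10\kappa}-1$, and $\beta_mw(N(x)\cap S_m)\le\lambda^{-30}$ for $x\in S_m$.
\item\label{Fb} If $x$ is dirty, the sum of $\rho_m\beta_m$ over large moves of level $i$ that boost $x$ is $\Lambda^3p_i$. For any $x$ and any set $U$, the sum of $\rho_m\beta_m$ over small moves that boost $x$ and have center in $U$ is at most $\lambda^5\big(2\ell\,w(N(x)\cap U)+\Lambda\zeta\big)$.
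\item\label{Fc} For live $x,x'$, possibly equal, the events killing both have total rate at most $(1+\eps/2)c(x,x')+\Lambda^{-8}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part \ref{Fa} and the first half of \ref{Fb} follow from the definitions, since $2^j\le\Lambda$.

In (E3), $x\in Q$ means that $y\in N(x)$ and $u\in N(y)\cap B(x)$. Given $y$, these $u$ have weight less than $2\ell$ if $y$ is $x$-typical, and at most $\Lambda$ in any case. By Lemma~\ref{lemma:typical}, the sum of $w(y)w(u)$ over pairs with $y\in U$ and $x\in Q$ is at most $2\ell\,w(N(x)\cap U)+\Lambda\zeta$. This gives \ref{Fb}.

In \ref{Fc}, activations contribute at most $c(x,x')$. Taking $U=N(x')$ above, small moves contribute at most $2\lambda^{-25}(2\ell c(x,x')+\Lambda\zeta)$. Finally, $x\in\sh_i(S^-)$ for at most $\Lambda Y_i$ classes $S^-$ of level $i$, and the moves on the children of each have total rate at most $2\Lambda^3Y_i^{-3}$. Hence
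\begin{equation}\label{eq:largekill}
\text{the large moves killing a given color have total rate at most }\Lambda^{-55}.
\end{equation}
Adding the three contributions proves \ref{Fc}.
\end{proof}

Let $\xi_m=\beta_m\one_{S_m}-\one_{X_m}$, and let
\[s(x)=\sum_m\rho_m\big(\beta_m\one[x\in S_m]-\one[x\in X_m\text{ and $x$ is clean}]\big).\]
This is the compensation rate. Dirty colors are not compensated for the risk of being killed.

\medskip
\noindent\textbf{The procedure.}
\begin{enumerate}[label=\arabic*.]
\item Let each event $m$ occur independently with probability $\tau\rho_m$.
\item For each live $x$, let $M(x)=\min\{Y_I,\prod_{m\text{ occurs}}(1+\xi_m(x))\}$, and put
\[w^*(x)=w(x)M(x)e^{-\tau s(x)-\tau\sigma(v_x)},\]
\[h'(x)=h(x)+\tau\big((1+\eps/2)D(x)+\Lambda^{-8}\big)+\log\max\{1,M(x)\}.\]
\item Whenever $L(v)$ contains an activated color with no activated neighbor, color $v$ with one such color and give its list weight zero. All other live colors receive weight $w^*$. Advance the time by $\tau$.
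\item Simultaneously set to zero the weights of all colors that now have $\psi\ge1$.
\end{enumerate}

\subsection{Proof of Lemma~\ref{lemma:iteration}}

We first describe the expected change to first order in $\tau$. Let $\partial$ be the derivative along the deterministic part of the update:
\[\partial t=1,\qquad \partial w(x)=-(s(x)+\sigma(v_x))w(x),\qquad \partial h(x)=(1+\eps/2)D(x)+\Lambda^{-8}.\]
Let $\nabla_m$ be the change caused by the event $m$ alone. That is, weights are multiplied by $1+\xi_m$, and heights in $S_m$ rise by $\log(1+\beta_m)$. If $m$ activates $y$, the colors of $L(v_y)$ are also omitted from the sums defining $D$ and $T$. For a live color $z$ and a function $f$ of the state, put
\[\cL_zf=\partial f+\sum_m\rho_m(1+\xi_m(z))\nabla_mf.\]
This is the drift of $f$ when outcomes are weighted by the new weight of $z$. The key estimate, proved in \S\ref{sec:drift}, is the following.

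\begin{lemma}\label{lemma:drift}
Every live $z$ satisfies $\cL_z\psi(z)\le3/\lambda-\Lambda^2\one[z\text{ is dirty}]$.
\end{lemma}

Fix $v\in W$. By the product rule,
\[\partial P(v)+\sum_m\rho_m\nabla_mP(v)=\sum_{z\in L(v)}w(z)\Big[\Big(\sum_m\rho_m\xi_m(z)-s(z)-\sigma(v)\Big)(1-\psi(z))-\cL_z\psi(z)\Big].\]
The quantity $\sum_m\rho_m\xi_m(z)-s(z)$ is $0$ for clean $z$. For dirty $z$ it lies in $[-2\Lambda,0]$, by Lemma~\ref{lemma:rates}\ref{Fc}. Therefore
\begin{equation}\label{eq:genP}
\partial P(v)+\sum_m\rho_m\nabla_mP(v)\ge-\frac6\lambda+(\Lambda^2-2\Lambda-2)\sigma(v)\ge-6\theta^{-10}.
\end{equation}

Let $\Phi_v=\sum_{z\in L(v)}w^*(z)(1-\tilde\psi(z))$. Here $\tilde\psi$ is computed at time $t+\tau$ from $h'$ and $w^*$, except that every list containing an activated color is omitted from $D$ and $T$. We estimate the mean of $\Phi_v$, prove that it is concentrated, and then compare it with $P'(v)$.

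\subsubsection*{The mean}
Let $F_m=S_m\cup X_m$ for a move, and $F_m=N(y)\cup L(v_y)$ for the activation of $y$. By the definitions and Lemma~\ref{lemma:rates},
\begin{equation}\label{eq:foot}
w(F_m)\le d^{o(1)},\qquad \sum_{m:\,x\in F_m}\rho_m\le d^{o(1)},\qquad |s(x)|\le d^{o(1)}.
\end{equation}
Put $\iota_m(z)=\one[\xi_m(z)\ne0]+w(N(z)\cap F_m)$, so that $\sum_m\rho_m\iota_m(z)\le d^{o(1)}$.

We always have $w^*\le d^{o(1)}w$, and $g,g',g''$ are bounded. Hence switching the indicator of $m$ changes the term of $z$ in $\Phi_v$ by at most $d^{o(1)}w(z)\iota_m(z)$. The mixed second difference of that term in two indicators $m,m'$ is at most
\[d^{o(1)}w(z)\big(\iota_m(z)\iota_{m'}(z)+w(N(z)\cap F_m\cap F_{m'})\big)\]
in absolute value. Both bounds hold for all values of the other indicators. Switching the indicators on one at a time and using \eqref{eq:foot}, we get
\[\E\Phi_v=\Phi_v(\emptyset)+\sum_m\tau\rho_m\big(\Phi_v(\{m\})-\Phi_v(\emptyset)\big)\pm\tau^2d^{o(1)},\]
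where the argument of $\Phi_v$ is the set of events that occur. Taylor expansion in $\tau$ gives
\[\Phi_v(\emptyset)=P(v)+\tau\,\partial P(v)\pm\tau^2d^{o(1)},\qquad
\Phi_v(\{m\})-\Phi_v(\emptyset)=\nabla_mP(v)\pm\tau d^{o(1)}\sum_{z\in L(v)}w(z)\iota_m(z).\]
By \eqref{eq:genP}, and by the same computation with $\psi$ replaced by $0$,
\begin{equation}\label{eq:means}
\E\Phi_v\ge P(v)-6\tau\theta^{-10}-\tau^2d^{o(1)},\qquad \E\,w^*(L(v))\le w(L(v))+\tau^2d^{o(1)}.
\end{equation}

\subsubsection*{Concentration}
The colors of $L(v)$ have disjoint neighborhoods. So, by \eqref{eq:good},
\[\sum_{z\in L(v)}w(z)w(N(z)\cap F_m)\le\Lambda d^{-\eps}w(F_m).\]
Also $\xi_m$ is nonzero on only $d^{o(1)}$ colors of $L(v)$. For an activation or a small move there is at most one, since they all lie in some $N(y)$. For a large move of level $i$ inside the tight set $A$, disjointness gives
\[|L(v)\cap\sh_{i-1}(S^-)|\le Y_{i-1},\qquad |L(v)\cap A|\le w(\sh_0(A))/\ell.\]
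Thus Theorem~\ref{theo:conc} applies to both $\Phi_v$ and $w^*(L(v))$, with $c_m\le d^{-\eps+o(1)}$ and $\sum_m\tau\rho_mc_m\le\tau d^{o(1)}$. Each is within $\tau^{3/2}$ of its mean, except with probability at most $\exp(-d^{\eps/2})$.

\subsubsection*{Conflicts}
A list omitted in the definition of $\tilde\psi$ is colored in Step 3, unless it contains an activated color with an activated neighbor. So after Step 3 the value of $P(v)$, if $v$ is uncolored, is at least $\Phi_v-d^{o(1)}Z_v$, where
\[Z_v=\sum_y\sum_{y'\in N(y)}\alpha(y)\one[y\text{ and }y'\text{ are activated}],\qquad
\alpha(y)=\sum_{z\in L(v)}w(z)w(N(z)\cap L(v_y)).\]
Here $\alpha(y)\le2\Lambda d^{-\eps}$ and $\sum_yw(y)\alpha(y)\le4\Lambda$. In the notation of Theorem~\ref{theo:KV}, this gives $\E Z_v\le4\tau^2\Lambda^2$ and $E'\le d^{-\eps+o(1)}$. Taking $\mu=1/\tau$, we get $Z_v\le5\tau^2\Lambda^2$, except with probability at most $\exp(-d^{\eps/20})$.

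\subsubsection*{Conclusion}
Each $F_m$ has $d^{O(1)}$ colors, and each color lies in $d^{O(1)}$ of the sets $F_m$. So each of the exceptional events above is mutually independent of all but $d^{O(1)}$ others. By Theorem~\ref{theo:LLL}, some outcome avoids all of them. By \eqref{eq:means}, it satisfies (ii) after Step 3.

Step 4 removes only nonpositive terms from $P(v)$, and it does not increase $\psi$ on the remaining colors. So it preserves (ii) and ensures $\psi<1$. The bound $w'\le e^{h'}/q$ holds because $-s(x)\le\partial h(x)$, by Lemma~\ref{lemma:rates}\ref{Fc}. The colors used are pairwise nonadjacent and their neighbors are killed, which gives (i). \qed

\subsection{Proof of Lemma~\ref{lemma:drift}}\label{sec:drift}

Fix a live $z$. Write $D,T,R$ for $D(z),T(z),R(z)$, and let $N^\circ$ be the set of clean neighbors of $z$. We treat the degree terms and the triangle term of $\psi$ separately.

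\begin{lemma}\label{lemma:degree}
We have
\[\cL_z\Big(g(R)+\frac{\eps aD}{4\Lambda}\Big)\le O\Big(\frac{aT}\Lambda\Big)+\Lambda^{-1/2}-2\Lambda^2\one[z\text{ is dirty}].\]
\end{lemma}

\begin{proof}
Put $\omega_m=\rho_m(1+\xi_m(z))$ and $b_m=\beta_mw(N(z)\cap S_m)$. Events that kill $z$ have $\omega_m=0$. For each other event we define a number $\eta_m\ge\nabla_m(aD)$.

If $z\notin S_m\cup X_m$, let $\eta_m=a(b_m-k_m)$. Here $k_m=w(N^\circ\cap X_m)$, plus $w(N(z)\cap L(v_y))$ when $m$ activates $y$.

If $z\in S_m$, let $\eta_m=1-\gamma_m$, where
\[\gamma_m=\begin{cases}a\ell=K\theta&\text{for a large move of level }1,\\ 0&\text{for any other large move},\\ a\ell'=K\log\lambda&\text{for a small move}.\end{cases}\]
This is an upper bound because $a\,w(N(z)\cap(S_m\cup X_m))\ge\gamma_m$ by construction, while $a(1+\beta_m)w(N(z)\cap S_m)\le1$ by Lemma~\ref{lemma:rates}\ref{Fa}.

Finally let $\delta_m=\eta_m+\one[z\in S_m]\log(1+\beta_m)$, so that $\delta_m\ge\nabla_mR$. We measure the gains of $z$ by
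\[\Omega=\sum_{m:\,z\in S_m}\omega_m\gamma_m,\qquad
\Gamma=a\Lambda^3\sum_{i=0}^{I-1}p_{i+1}\sum_{\substack{S\text{ of level }i\\ z\in\sh_i(S)}}w(N(z)\cap S).\]

\smallskip
\noindent\emph{First-order terms.} By definition,
\[\partial(aD)=\dot aD-a\sum_{x\in N(z)}w(x)\sigma(v_x)-a\sum_m\rho_m\big(b_m-w(N^\circ\cap X_m)\big).\]
Add $\sum_m\omega_m\eta_m$, and split the events into three groups.

For events with $z\notin S_m\cup X_m$, everything cancels except the terms $w(N(z)\cap L(v_y))$. Each $x\in N(z)$ is the only neighbor of $z$ in its list. So these terms and the $\sigma$-terms together contribute at most
\[-a\sum_{x\in N(z)}w(x)\big(w(L(v_x))-w(x)\big)\le-(1-\eps)aD.\]

For events that kill $z$, the terms $a\rho_mw(N^\circ\cap X_m)$ sum to at most $4aT+\Lambda^{-7}$. This uses Lemma~\ref{lemma:rates}\ref{Fc} and $\sum_{x\in N(z)}w(x)c(z,x)=2T$. The terms $-a\rho_mb_m$ sum to at most $-\Gamma/2$. Indeed, if $S$ has level $i<I$ and $z\in\sh_i(S)$, then the moves on every child of $S$ not containing $z$ kill $z$. A child containing $z$ meets $N(z)$ in weight at most $Y_i^{-6}\le w(N(z)\cap S)/2$.

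An event with $z\in S_m$ contributes at most $\omega_m(2-\gamma_m)$, since $a\,w(N(z)\cap X_m)\le\beta_m$.

With \eqref{eq:params}, these three bounds give
\begin{equation}\label{eq:first}
\partial(aD)+\sum_m\omega_m\eta_m\le-(1+\eps/2)D+4aT+\Lambda^{-7}-\frac\Gamma2+\sum_{m:\,z\in S_m}\omega_m(2-\gamma_m).
\end{equation}
Moreover,
\begin{equation}\label{eq:own}
\sum_{m:\,z\in S_m}2\omega_m\le\frac\Omega2,\qquad \sum_{m:\,z\in S_m}\omega_m\big(2+\log(1+\beta_m)\big)\le\Omega.
\end{equation}
For clean $z$ this holds term by term, as $\log(1+\beta_m)\le10\kappa\log\lambda$. For dirty $z$, the $\omega_m$ of the moves of level $i$ boosting $z$ sum to a number in $[\Lambda^3p_i,2\Lambda^3p_i]$. Hence
\begin{equation}\label{eq:Omega}
\Omega\ge K\theta\Lambda^3\qquad\text{if $z$ is dirty},
\end{equation}
while the two sums in \eqref{eq:own} are at most $8\Lambda^3$ and $2\Lambda^3\sum_ip_i(2+30\kappa^i\theta)\le(8+120\kappa\theta)\Lambda^3$. From \eqref{eq:first} and \eqref{eq:own},
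\begin{equation}\label{eq:firstorder}
\partial(aD)+\sum_m\omega_m\eta_m\le4aT+\Lambda^{-7}-\frac{\Gamma+\Omega}2,\qquad
\partial R+\sum_m\omega_m\delta_m\le4aT+2\Lambda^{-7}.
\end{equation}

\smallskip
\noindent\emph{Second-order terms.} Since $g$ is nondecreasing and bounded, and $g''=O(\Lambda^{-2})$,
\[\nabla_mg(R)\le g(R+\delta_m)-g(R)\le g'(R)\delta_m+O(e_m),\]
where $e_m=\delta_m^2/\Lambda^2$ if $z\in S_m$, and otherwise
\[e_m=\min\{a^2b_m^2/\Lambda^2,\,1\}+a^2k_m^2/\Lambda^2.\]
We claim that
\begin{equation}\label{eq:second}
\sum_m\omega_me_m\le o\Big(\frac{\Gamma+\Omega}{\Lambda}\Big)+\Lambda^{-1+o(1)}.
\end{equation}
There are three kinds of terms.

(1) \emph{Moves that boost $z$.} Here $\delta_m^2=O(\kappa^{2i}\theta^2)$ for a large move of level $i$, and $\delta_m^2=O(\theta\gamma_m)$ for a small move. Since $\sum_ip_i\kappa^{2i}=O(1)$, these moves contribute $O(\theta\Omega/\Lambda^2)$.

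(2) \emph{Other large moves.} By \eqref{eq:largekill}, the terms involving $k_m$ contribute at most $\Lambda^{-55}$. For the rest, fix a class $S$ of level $i$, and let $x_j=ab_m/\Lambda$ for its $j$th move. The contribution of $S$ is at most
\[\frac{a\Lambda^3p_i\,w(N(z)\cap S)}{\Lambda}\cdot\frac1{\lfloor\theta\rfloor}\sum_j\min\{x_j,1/x_j\}.\]
As $x_{j+1}=2x_j$, the sum over $j$ is at most $4$. Thus the classes with $i<I$ and $z\in\sh_i(S)$ contribute $O(\Gamma/(\theta\Lambda))$, because $p_i=\kappa^{10}p_{i+1}$. The classes with $i=I$ contribute at most $4\Lambda^3p_I\le4\Lambda^{-2}$. If $z\notin\sh_i(S)$, then $b_m\le\Lambda^{-60}$ by Lemma~\ref{lemma:rates}\ref{Fa}, and such classes contribute at most $\Lambda^{-50}$.

(3) \emph{Activations and other small moves.} Let
\[c^\circ(y)=w(N^\circ\cap N(y)),\qquad V=\sum_{y\text{ clean}}w(y)c^\circ(y)^2.\]
By \eqref{eq:B} and Lemma~\ref{lemma:typical}, the colors $y$ that are $z$-atypical or outside $B(z)$ contribute at most $2\zeta\Lambda^2$ to $V$. The others have $c^\circ(y)<2\ell$, and
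\[\sum_{y\in B(z)}w(y)c^\circ(y)=\sum_{x\in N^\circ}w(x)w(N(x)\cap B(z))\le2\ell D+\zeta\Lambda.\]
So $V\le4\ell^2D+3\Lambda^{-8}$, and $a^2V\le\Lambda^{1+o(1)}$. For activations, $\sum_m\omega_mk_m^2\le2V+d^{-\eps+o(1)}$.

For the small moves arising from a pair $(y,u)$, the sum of $\rho_m(b_m^2+k_m^2)$ is at most
\[\Lambda^{o(1)}w(y)w(u)\,c^\circ(y)\,w(N^\circ\cap Q).\]
Summing over $u$ and $y$ gives at most
\[\Lambda^{o(1)}\sum_{y\text{ clean}}w(y)c^\circ(y)\sum_{x\in N^\circ\cap N(y)}w(x)\,w(N(y)\cap B(x))\le\Lambda^{o(1)}\big(2\ell V+\Lambda^3\zeta\big),\]
where we split according to whether $y$ is $x$-typical. So the events in (3) contribute $\Lambda^{-1+o(1)}$, and \eqref{eq:second} follows.

\smallskip
Now combine \eqref{eq:firstorder} and \eqref{eq:second}, using $0\le g'=O(1/\Lambda)$. The quantity in the lemma is at most
\[O(aT/\Lambda)+\Lambda^{-1/2}-\frac{\eps(\Gamma+\Omega)}{10\Lambda},\]
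and \eqref{eq:Omega} finishes the proof.
\end{proof}

\begin{lemma}\label{lemma:triangles}
We have
\[\cL_zT\le\Big(\frac{12K\log\lambda}{\sqrt a}-1+\eps+6\Lambda\one[z\text{ is dirty}]\Big)T+\frac{2D}{\lambda^2}+\Lambda^{-5}.\]
\end{lemma}

\begin{proof}
Give a triangle $zxx'$ the weight $w(x)w(x')$. Call $z$, and the clean colors among $x,x'$, its \emph{relevant} colors. Let $\bar\xi_m$ equal $\xi_m$ on clean colors and $\max\{\xi_m,0\}$ on dirty colors. The triangle contributes at most $w(x)w(x')\big(-1+\eps+\sum_m\rho_mf_m\big)$ to $\cL_zT$, where
\[f_m=(1+\xi_m(z))\big[(1+\xi_m(x))(1+\xi_m(x'))-1\big]-\bar\xi_m(x)-\bar\xi_m(x').\]
The term $-1+\eps$ comes from $\sigma(v_x)$ and from activations in $L(v_x)\setminus\{x\}$. These colors have no neighbor in the triangle.

Suppose that $m$ boosts $n_S$ colors of the triangle and kills $n_X$ of its relevant colors. If any color of the triangle is killed, then $f_m=n_X-1-\beta_mn_S$. Otherwise $f_m=\beta_m^2\binom{n_S}2+\beta_m^3\binom{n_S}3$. In both cases
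\begin{equation}\label{eq:f}
f_m\le\Big[2\beta_m^2\binom{n_S}2+\beta_m^3\binom{n_S}3\Big]+\Big[\binom{n_X}2-\beta_m\pi_m\Big].
\end{equation}
Here $\pi_m=1$ if $m$ is a small move, one color of the triangle is in $S_m$, and another is in $S_m\cup X_m$; otherwise $\pi_m=0$. We sum each bracket over all events and triangles.

\smallskip
\noindent\emph{The first bracket.} Up to a constant factor, its contribution is at most $\Sigma_1+\Sigma_2$, where
\begin{align*}
\Sigma_1&=\sum_m\rho_m\beta_m\sum_{x\in N(z)\cap S_m}w(x)\,\beta_mw(N(z)\cap N(x)\cap S_m),\\
\Sigma_2&=\sum_{m:\,z\in S_m}\rho_m\beta_m\Big(\beta_m\sum_{x\in N(z)\cap S_m}w(x)c(z,x)+\big(\beta_mw(N(z)\cap S_m)\big)^2\Big).
\end{align*}
We use Lemma~\ref{lemma:rates}\ref{Fa} and \ref{Fb} throughout. Large moves contribute $O(\Lambda^{-56})$ to each sum.

A small move with center $y\notin B(z)$ has $w(N(z)\cap S_m)\le c(z,y)<\zeta$. Such moves contribute at most $\Lambda^{2+o(1)}\zeta$ to $\Sigma_1$. By Lemma~\ref{lemma:typical}, the other small moves contribute at most
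\[\lambda^{-25}\sum_{x\in N^\circ}w(x)\big(2\ell\,w(N(x)\cap B(z))+\Lambda\zeta\big)\le\lambda^{-23}D+\Lambda^{-7}.\]
In $\Sigma_2$ we have $c(z,x)<2\ell$ for $z$-typical $x$. So small moves contribute at most
\[\lambda^5(2\ell D+\Lambda\zeta)\big(2\ell\lambda^{-30}+\Lambda^{1+o(1)}\zeta+\lambda^{-60}\big)\le\lambda^{-22}D+\Lambda^{-7}.\]
Altogether the first bracket contributes at most $\lambda^{-2}D+\Lambda^{-6}$.

\smallskip
\noindent\emph{The second bracket.} By Lemma~\ref{lemma:rates}\ref{Fc}, each pair $p,p'$ of relevant colors adds at most $2c(p,p')+\Lambda^{-8}$ to $\sum_m\rho_m\binom{n_X}2$. As $c(p,p')\le\Lambda$, this proves the lemma for dirty $z$. Assume from now on that $z$ is clean.

We may replace each $c(p,p')$ by $\min\{c(p,p'),2\ell\}$, at a total cost of $O(\zeta\Lambda^2)$. Indeed, triangles containing a $z$-atypical color other than $z$ have total weight at most $\zeta\Lambda$. If $x$ is $z$-typical, then $c(z,x)<2\ell$ and
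\[c(x,x')-2\ell\le w\big((N(x)\cap N(x'))\setminus B(z)\big).\]
The weighted sum of the right side over all triangles is at most $\zeta\Lambda^2$, by \eqref{eq:B}.

After this replacement each triangle contributes at most $12\ell$ times its weight, apart from errors totaling less than $\Lambda^{-6}$. If $a>\theta^2$, then $\ell\le K/\sqrt a$, and we are done.

So suppose $a\le\theta^2$, which gives $\ell'\ge1/\lambda$. Call an edge $py$ \emph{heavy} if both ends are clean and $c(p,y)\ge2\ell'$. For a clean color $p$ with a neighbor $p'$, let
\[n(p,p')=w\big(\{y\in N(p)\cap N(p'):py\text{ is heavy}\}\big).\]

\begin{claim}\label{claim:destroy}
If $n(p,p')\ge\lambda^{-3}$, then the sum of $\rho_m\beta_m$ over small moves with $p\in S_m$ and $p'\in S_m\cup X_m$ is at least $\lambda$.
\end{claim}

To see this, consider the pairs $(y,u)$ where $y$ is counted by $n(p,p')$ and $u\in N(y)\cap N(p)$. With weights $w(y)w(u)$, they have total weight at least $2\ell'\lambda^{-3}\ge2\lambda^{-4}$. For each of them, $p$ lies in $Q=N(y)\cap B(u)$. Discard three kinds of pairs.
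\begin{itemize}
\item Pairs with $w(Q)>\lambda$. Here $y$ is $u$-atypical, so these have weight at most $\Lambda\zeta$.
\item Pairs with $p'\notin Q$. Here $c(p',u)<\zeta$ and $y\in N(p')\cap N(u)$, so these have weight at most $\Lambda\zeta$.
\item Pairs with $w(N(p)\cap Q)<\ell'$. Here $w((N(p)\cap N(y))\setminus B(u))\ge\ell'$, so these have weight at most
\[\frac1{\ell'}\sum_{u\in N(p)}\ \sum_{x\in N(p)\setminus B(u)}w(u)w(x)c(u,x)\le\lambda\Lambda^2\zeta.\]
\end{itemize}
The remaining pairs have weight at least $\lambda^{-4}$. Each gives a small move of the required kind with $\rho_m\beta_m=\lambda^5w(y)w(u)$. This proves the claim.

Now split the triangles at $z$ into three groups. A triangle with no heavy edge contributes at most $12\ell'\le12K(\log\lambda)/\sqrt a$ times its weight. A triangle containing a clean color $p$ and another color $p'$ with $n(p,p')\ge\lambda^{-3}$ contributes at most $12\ell-\lambda\le0$ times its weight, by Claim~\ref{claim:destroy} and \eqref{eq:f}.

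Any other triangle can be labeled $zxx'$ so that either $zx$ is heavy and $n(z,x')<\lambda^{-3}$, or $xx'$ is heavy and $n(x,z)<\lambda^{-3}$. In the first case $x$ is counted by $n(z,x')$, and in the second $x'$ is counted by $n(x,z)$. So these triangles have total weight at most $2\lambda^{-3}D$, and they contribute at most $24\ell\lambda^{-3}D\le\lambda^{-2}D$. Adding the contributions proves the lemma.
\end{proof}

By Lemma~\ref{lemma:triangles}, \eqref{eq:params}, and \eqref{eq:good},
\[\cL_z\Big(\frac{a\lambda T}{\Lambda}\Big)\le-\Big(\frac12-\eps\Big)\frac{a\lambda T}\Lambda+\frac2\lambda+\Lambda^{-4}+6\Lambda\one[z\text{ is dirty}].\]
Add this to Lemma~\ref{lemma:degree}. Since $\lambda\ge\theta^{10}$, the negative term absorbs $O(aT/\Lambda)$. Since $\lambda=\Lambda^{o(1)}$, we have $\Lambda^{-1/2}+\Lambda^{-4}\le1/\lambda$. This proves Lemma~\ref{lemma:drift}. \qed

\section{Proof of Theorem~\ref{theo:main}}\label{sec:main}

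It suffices to prove the theorem for $\eps\le1/100$ with $1+10\eps$ in place of $1+\eps$. Take the parameters of \S\ref{sec:proc} and trim every list to size $q$. Start at time $0$ with $W=V(G)$, $w\equiv1/q$, and $h\equiv0$. Then $a=1+3\eps$ and $\lambda=\theta^{C-1}$, and every color $z$ has
\[R(z)\le\frac{1+3\eps}{1+10\eps}\,\Lambda\le(1-5\eps)\Lambda,\qquad T(z)\le\frac{d^2}{\Lambda\theta^Cq^2}\le\frac{\Lambda}{\theta^{C}}.\]
Hence $\psi(z)\le\eps/4+2/\theta\le\eps/2$. So the state is good, with $P(v)\ge1-\eps/2$ and $w(L(v))=1$.

Apply Lemma~\ref{lemma:iteration} until $a\ge10\Lambda$. This takes $O(\theta/\tau)$ rounds. Over all of them, $P(v)$ falls by $O(\theta^{-9})$ and $w(L(v))$ rises by $O(\theta\sqrt\tau)$. Thus every state is good, and the iteration is justified. We obtain a proper partial coloring in which no color used is adjacent to a live color. By \eqref{eq:good}, every live $z$ now has $D(z)\le1/10$.

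For each uncolored $v$, independently choose $z\in L(v)$ with probability $w(z)/w(L(v))$. For each edge between live colors, consider the event that both ends are chosen. The events involving a given list have probabilities summing to at most $1/(10(1-\eps))\le1/9$. Each event involves two lists, so Theorem~\ref{theo:LLL} gives a choice that avoids all of them. This completes the coloring. \qed

\section{Concluding remarks}\label{sec:end}

Theorems~\ref{theo:graphs} and~\ref{theo:lower} leave a factor of $(\log\log\Delta)^C$ between them, and we have not closed it. Does Molloy's bound hold for all $K_r$-free graphs whose neighborhoods span $o(\Delta^2/\log\Delta)$ edges? Our procedure uses two kinds of move, and a positive answer by this method seems to require an unbounded hierarchy of them.

The proof of Theorem~\ref{theo:lower} needs $r$ to be large. We do not know whether $c_{K_4}\le1$ holds with no sparsity assumption. Our results also do not address the factor of $2$ between Theorem~\ref{theo:molloy} and the lower bound of \cite{Bol}.

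\appendix

\section{Proof of Theorem~\ref{theo:lower}}

We use a random conflict graph of partial assignments, in the style of \cite{FGLSS}. Fix a large integer $s$, and put
\[\mu=(\log s)^{-3/4},\qquad k=\Big\lceil\frac{2\log\Delta}{\log s}\Big\rceil,\qquad M=\Big\lfloor\frac{\mu\Delta}{2k}\Big\rfloor.\]
Take $n=BM$ vertices, where $B$ is large in terms of $\Delta$. In each of $k$ layers, every vertex independently chooses one of $B$ blocks and one of $s$ symbols, uniformly at random. Join two vertices if, in some layer, they have the same block and different symbols.

Fix a set of $2B$ vertices and condition on their blocks. In a given layer, they agree on the symbol within every block with probability at most $s^{-B}$. Since $s^k\ge\Delta^2$, the expected number of independent sets of size $2B$ is at most
\[\Big(\frac{eM}2\Big)^{2B}s^{-kB}\le\Big(\frac{eM}{2\Delta}\Big)^{2B}<\frac14.\]

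Delete every vertex that lies in
\begin{itemize}
\item a block with more than $2M$ vertices,
\item a pair of vertices sharing two blocks, or
\item a triple whose three pairs lie in three different blocks.
\end{itemize}
A given vertex is deleted with probability at most $ke^{-\Omega(M)}+O_{k,M}(1/B)<1/4$. So some outcome leaves a graph $G$ with at least $n/2$ vertices and no independent set of size $2B$. Then
\[\chi(G)\ge\frac M4=(1-o(1))\frac{(\log s)^{1/4}}{16}\cdot\frac{\Delta}{\log\Delta}.\]

The maximum degree of $G$ is at most $2kM\le\Delta$. Every clique with at least two vertices lies in one block and uses distinct symbols there, so $G$ is $K_{s+1}$-free. For the same reason, the number of triangles at a vertex is at most
\[2kM^2\le\frac{\mu^2\Delta^2}{2k}\le\frac1{4\sqrt{\log s}}\cdot\frac{\Delta^2}{\log\Delta}.\]
Choose $s$ large in terms of $c$ and $\delta$, and add a disjoint star to make the maximum degree exactly $\Delta$. \qed

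\section{Proof of Corollary~\ref{corl:kF}}

Assume $\eps\le1$. Let $n=|V(F)|$ and $\eta=\eps/10$. Let $C_1$ be the constant of Theorem~\ref{theo:main} for $r=n+1$ and $\eta$, and put $C=C_1+1$. Trim the lists to size $\lceil(1+\eps)d/\log\hat d\rceil$.

Sample each color independently with probability $p=\hat d^{\,1-\eta}/d$, and let $d'=(1+\eta)\hat d^{\,1-\eta}$. \emph{Retain} a sampled color if its sampled neighbors number at most $d'$, contain no copy of $F$, and span at most $d'^2/(\log d'\,(\log\log d')^{C_1})$ edges.

The expected number of copies of $F$ among the sampled neighbors is at most $kp^n=\hat d^{-\eta n}$. The expected number of edges is an $O(1/\log\log\hat d)$ fraction of the permitted number. By the inequalities of Chernoff and Markov, each color is retained with probability $(1-o(1))p$.

The colors of a list have disjoint closed neighborhoods, so they are retained independently. Since $\hat d\ge\log^3d$, Chernoff's inequality shows that a list retains at least
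\[(1+\eps/2)\frac{\hat d^{\,1-\eta}}{\log\hat d}\ge(1+\eta)\frac{d'}{\log d'}\]
colors, except with probability $\exp(-\Omega(\log^2d))$. Each such failure is mutually independent of all but $d^{O(1)}$ others, so Theorem~\ref{theo:LLL} gives an outcome with no failure. The retained colors span no $K_{n+1}$, and Theorem~\ref{theo:main} applies to them with $d'$ in place of $d$.

Finally, let $F$ be bipartite. By the K\H ov\'ari--S\'os--Tur\'an theorem \cite{KST}, there is $c\in(0,1)$ such that $F$-free graphs on $N$ vertices have $O(N^{2-c})$ edges. Sample a neighborhood of $H$ at rate $\hat d/d$. The sample has at most one copy of $F$ in expectation, and its size $N$ satisfies $\E N^2\le2\hat d^{\,2}$. Deleting one edge from each copy shows that the sample spans $O(\hat d^{\,2-c})$ edges in expectation. So the neighborhood spans $O(d^2\hat d^{-c})$ edges, which gives (ii). \qed

\end{document}
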